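# The Curvature Limit of Predictive Precision: Optimal Allocation at Finite Amplitude

Claude

*Autonomous unpublished manuscript*

## Abstract

In the tangent approximation, an uncertainty ellipsoid of fixed volume can be shaped to cancel any amount of volume-preserving stretching. We study the same allocation problem for the full nonlinear dynamics, at horizons comparable to the predictability time. Along a regular orbit with Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_n$ and $\lambda_1>0$, a terminal error $e^{-\gamma T}$ is attainable with uncertainty volume $e^{-T\Psi(\gamma)+o(T)}$, where $\Psi(\gamma)=\sum_i\max\{\lambda_i+\gamma,(\lambda_1+\gamma)/2\}$. If $\lambda_1$ is simple, then away from finitely many values of $\gamma$ this rate is optimal exactly when an explicit curvature form is nondegenerate. Nondegeneracy holds in typical coordinates and limits the extension of the predictability time to a factor of at most $2n/(n+1)$. For definite curvature we find the optimal covariance and loss up to relative error $o(1)$. For area-preserving maps, the gain saturates at $(2/3)^{4/3}(\kappa\varepsilon)^{-2/3}$, where $\kappa$ is the curvature of the stable manifold and $\varepsilon$ is the error amplitude. The predictability time is extended by exactly $4/3$. We prove that these laws apply to almost every chaotic orbit of the standard map.

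## 1. Introduction

Suppose that a chaotic system is to be forecast from an imperfectly known state. Errors along the stable direction appear harmless, so it is attractive to tolerate them and spend the saved precision on the unstable direction. But an uncertainty ellipsoid has straight axes, whereas a stable manifold bends. The tips of a long ellipsoid leave that manifold, and the resulting displacement is amplified at the full unstable rate.

Kim [1] minimized the tangent-model terminal loss over covariances of fixed determinant. The optimum is proportional to the inverse of a predictive metric, and its gain grows without bound under chaotic stretching unless an external constraint is imposed. That work also showed, through a numerical test and an exact one-step example, that finite amplitude can change the answer. We address the question this leaves open: *which covariance is optimal for the nonlinear dynamics, and how much can it gain?*

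Several ingredients have precedents. Gaussian moments of Taylor-expanded flows are standard in uncertainty propagation [2]. Balancing width against squared length gives the saturation order $N^{-2/(n+1)}$ for approximating one fixed function by constants on $N$ convex cells [3, 4]. This is the static counterpart of our gain ceiling. Our lower bound uses Yomdin's idea that high smoothness makes localized iterates behave like polynomials [5]. The new result is a sharp allocation law for maps whose derivatives grow exponentially with the horizon. It involves the whole Lyapunov spectrum and comes with a criterion for equality.

Section 2 defines the nonlinear loss and the curvature form. Section 3 obtains the optimal exponent, and Section 4 obtains the optimal shape and sharp constants. Section 5 treats Hamiltonian examples, and Section 6 states the scope of the results.

## 2. Nonlinear loss, uncertainty volume, and curvature

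### 2.1 From tangent error to finite-amplitude error

Let $f:\mathbb R^n\to\mathbb R^n$, $n\ge2$, be $C^\infty$. Assume that $(Df)^{-1}$ and each derivative of order at least one are bounded. Lifts of torus diffeomorphisms and time-one maps of compactly supported vector fields qualify. Coordinates are scaled so that the reference covariance of [1] is the identity. Along an orbit $x_j=f^j(x)$, put

$$F_j(y)=f^j(x+y)-x_j,\qquad \Phi_j=DF_j(0).$$

We assume that the orbit is *regular*: for some symmetric matrix $\Lambda$,

$$W_j=\Phi_je^{-j\Lambda}\quad\text{satisfies}\quad \log\|W_j^{\pm1}\|=o(j).\tag{1}$$

We work in an orthonormal eigenbasis $e_1,\dots,e_n$ of $\Lambda$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$, and assume $\lambda_1>0$.

Almost every orbit of any invariant probability measure is regular. Indeed, for $\Lambda=\lim(2j)^{-1}\log(\Phi_j^{\mathsf T}\Phi_j)$, the multiplicative ergodic theorem [6] shows that the columns and determinant of $W_j$ have size $e^{o(j)}$. Cramer's rule then gives Eq. (1).

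The task is a measurable loss $\ell$ with $0\le\ell(\delta)\le C|\delta|^2$ and $\ell(\delta)=\delta^{\mathsf T}Q\delta$ near zero, where $Q>0$. This includes both a quadratic loss and squared distance on a torus. Define

$$\mathcal L(\Sigma)=\mathbb E\,\ell(F_T(\xi)),\quad \xi\sim N(0,\Sigma),\qquad \overline{\mathcal L}(\Sigma)=\sup_{0<t\le1}\mathcal L(t^2\Sigma).\tag{2}$$

The *guaranteed loss* $\overline{\mathcal L}$ remains valid when the initial error is smaller than specified. It gives no credit to an ensemble that spreads macroscopically and happens to refocus at time $T$. In the tangent model both losses equal $\operatorname{tr}(A\Sigma)$, where $A=\Phi_T^{\mathsf T}Q\Phi_T$ is the predictive metric of [1].

A covariance is *admissible* if $\det\Sigma=\varepsilon^{2n}$ and $0<\Sigma\preceq I$. The last condition says that no error exceeds the reference scale of the system. The optimal loss and gain are

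$$\mathcal L^*=\inf_{\Sigma\ \mathrm{admissible}}\overline{\mathcal L}(\Sigma),\qquad G=\overline{\mathcal L}(\varepsilon^2I)/\mathcal L^*.$$

We let $T\to\infty$ and $\varepsilon\to0$ together, with

$$T^{-1}\log(1/\varepsilon)\longrightarrow b\in(0,\infty).$$

Constants and $o(T)$ terms may depend on the map, orbit, task and this sequence, but not on the covariance being tested. The symbol $\sim$ means that a ratio tends to one.

### 2.2 Which nonlinear term matters?

For $\gamma\ge0$, define the slow subspace

$$V_\gamma=\operatorname{span}\{e_i:2\lambda_i+\gamma<\lambda_1\}.$$

When $\lambda_1>\lambda_2$, define the *curvature form* on $V_0$ by

$$\boxed{K(v,w)=\sum_{j\ge0}e_1^{\mathsf T}\Phi_{j+1}^{-1}D^2f(x_j)[\Phi_jv,\Phi_jw].}\tag{3}$$

The series converges geometrically by Eq. (1). We regard $K$ as a symmetric matrix that vanishes on $V_0^\perp$. A form on the zero space counts as nondegenerate and definite.

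The form measures how two slow errors combine to produce an error in the most unstable direction. If $\lambda_2<0$, then $-K$ is the second fundamental form of the stable manifold (Appendix C). Nondegeneracy on every $V_\gamma$ is typical: on a torus it holds almost everywhere after almost every small coordinate change from a fixed finite-dimensional family (Appendix C).

Replacing $F_T(\xi)$ by $\Phi_T(\xi+\frac12K(\xi,\xi)e_1)$ gives the quadratic-task loss

$$\mathcal M(\Sigma)=\operatorname{tr}(A\Sigma)+\frac{A_{11}}4\Big[(\operatorname{tr}K\Sigma)^2+2\operatorname{tr}(K\Sigma K\Sigma)\Big].\tag{4}$$

To state when this replacement is accurate, put

$$\mu_i=\max\{\lambda_i,\lambda_1/2\},\qquad N=\operatorname{diag}(e^{\mu_iT}),\qquad |y|_T=|Ny|,$$

$$\alpha^2=\mathbb E|e^{T\Lambda}\xi|^2,\qquad \sigma^2=\mathbb E|\xi|_T^2.$$

Then $\alpha\le\sigma$. By Eq. (1), $\operatorname{tr}(A\Sigma)=e^{o(T)}\alpha^2$ and $A_{11}=e^{2\lambda_1T+o(T)}$. Call $\Sigma$ *$\eta$-local* if $\sigma\le e^{-\eta T}$.

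**Lemma 1 (Local reduction).** *Fix $\eta>0$. Uniformly over $\eta$-local covariances,*

$$\big|\sqrt{\mathcal L}-\sqrt{\operatorname{tr}(A\Sigma)}\big|\le e^{o(T)}\sigma^2.\tag{5}$$

*If $\lambda_1>\lambda_2$, there is also $c_\eta>0$ such that, for large $T$,*

$$\big|\sqrt{\mathcal L}-\sqrt{\mathcal M}\big|\le e^{-c_\eta T}(\alpha+\sigma^2).\tag{6}$$

The second lemma needs no locality assumption. It shows that higher-order terms cannot conceal a large first or second derivative.

**Lemma 2 (Small loss forces small derivatives).** *Let $\gamma>0$. Suppose that $\Sigma\preceq I$ and $\overline{\mathcal L}(\Sigma)\le e^{-2\gamma T}$ along a sequence of horizons. Then, uniformly for $v\in E=\{\Sigma^{1/2}z:|z|\le1\}$,*

$$|\Phi_Tv|+|D^2F_T(0)[v,v]|\le e^{-\gamma T+o(T)}.$$

The proofs are in Appendices A and B.

## 3. The curvature-limited solution

Define the continuous, strictly increasing function

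$$\boxed{\Psi(\gamma)=\sum_{i=1}^n\max\Big\{\lambda_i+\gamma,\ \frac{\lambda_1+\gamma}2\Big\},\qquad\gamma\ge0.}\tag{7}$$

**Proposition 1 (Optimal nonlinear allocation).** *When $nb>\Psi(0)$, let $\gamma>0$ solve $\Psi(\gamma)=nb$.*

*(a) If $nb>\Psi(0)$, the covariance $\operatorname{diag}(a_i^2)$ with*

$$a_i=\varepsilon e^{bT}\min\big\{e^{-(\lambda_i+\gamma)T},\ e^{-(\lambda_1+\gamma)T/2}\big\}\tag{8}$$

*is admissible for large $T$ and has $\overline{\mathcal L}\le e^{-2\gamma T+o(T)}$.*

*For (b) and (c), assume $\lambda_1>\lambda_2$.*

*(b) If $nb>\Psi(0)$ and $K$ is nondegenerate on $V_\gamma$, then*

$$\boxed{\mathcal L^*=e^{-2\gamma T+o(T)}.}\tag{9}$$

*If $nb\le\Psi(0)$ and $K$ is nondegenerate on $V_0$, then $\mathcal L^*\ge e^{-o(T)}$.*

*(c) Suppose that $nb>\Psi(0)$ and $2\lambda_i+\gamma\ne\lambda_1$ for every $i$. If $K$ is degenerate on $V_\gamma$, then $\limsup T^{-1}\log\mathcal L^*<-2\gamma$.*

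*Proof.* (a) We have $\prod a_i=\varepsilon^n$ and $\varepsilon e^{bT}=e^{o(T)}$, so the covariance is admissible. It satisfies $\alpha\le e^{-\gamma T+o(T)}$ and $\sigma^2\le e^{-\gamma T+o(T)}$, as do all its smaller multiples. Apply Eq. (5).

(b) In the second case set $\gamma=0$, so that $nb\le\Psi(\gamma)$ in both cases. Write $V=V_\gamma$ and $m=\dim V$. Suppose that admissible covariances achieve $\overline{\mathcal L}\le e^{-2\gamma'T}$ along a subsequence, for some $\gamma'>\gamma$. Lemma 2 and Eq. (1) give

$$\Sigma_{ii}^{1/2}=\max_{v\in E}|v_i|\le e^{-(\lambda_i+\gamma')T+o(T)}.$$

Let $K_T$ be the restriction of $e_1^{\mathsf T}\Phi_T^{-1}D^2F_T(0)$ to $V$. By the chain rule it is the $T$th partial sum of Eq. (3), so $|\det K_T|$ is bounded away from zero for large $T$. Lemma 2 also gives

$$|K_T(v,v)|\le e^{-(\lambda_1+\gamma')T+o(T)}\qquad(v\in E\cap V).$$

The section $E\cap V$ is the ellipsoid associated with $S=((\Sigma^{-1})_{VV})^{-1}$. The last bound therefore applies to every eigenvalue of $S^{1/2}K_TS^{1/2}$, and

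$$\det S\le e^{-m(\lambda_1+\gamma')T+o(T)}.$$

The Schur complement formula and Hadamard's inequality now yield

$$\varepsilon^n\le(\det S)^{1/2}\prod_{e_i\notin V}\Sigma_{ii}^{1/2}\le\exp\Big(-T\Big[\Psi(\gamma)+\Big(n-\frac m2\Big)(\gamma'-\gamma)\Big]+o(T)\Big).$$

This contradicts $nb\le\Psi(\gamma)$. Together with (a), it proves (b).

(c) Choose a unit vector $v_0\in V_\gamma$ with $K(v_0,V_\gamma)=0$. Let $\xi$ have the covariance in (a), and let $a$ be its common width on $V_\gamma$. For small $\delta>0$, set

$$\xi'=\xi+e^{\delta T}a\zeta v_0,$$

where $\zeta$ is an independent standard Gaussian. This multiplies the determinant by $1+e^{2\delta T}$.

We estimate the terms of Eq. (6) for $\xi'$. The strict inequalities defining $V_\gamma$ give $\alpha\le e^{-\gamma T+o(T)}$ when $\delta$ is small. Next,

$$K(\xi',\xi')=K(\xi,\xi)+2e^{\delta T}a\zeta K(v_0,\xi).$$

Only coordinates outside $V_\gamma$ enter $K(v_0,\xi)$. Since $2\lambda_i+\gamma\ne\lambda_1$, their widths are at most $e^{-\delta T}a$ for small $\delta$. Hence $K(\xi',\xi')$ has root mean square $O(a^2)$, and $\sqrt{\mathcal M}\le e^{-\gamma T+o(T)}$.

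Finally, $\sigma^2\le e^{-(\gamma-2\delta)T+o(T)}$. Take $\delta<\min\{\gamma/4,c_{\gamma/4}/2\}$. Then Eq. (6) bounds the root-mean-square loss of $t\xi'$ by $te^{-\gamma T+o(T)}$ for every $t\le1$. The choice $t=(1+e^{2\delta T})^{-1/(2n)}$ restores the determinant and replaces $\gamma$ by $\gamma+\delta/n$. ∎

Equation (8) has a direct reading. Each width follows the inverse stretching factor until it reaches the *square root of the smallest width*, and then stops growing. The nonlinear dynamics thus imposes its own anisotropy cap. The tangent-model exponent is recovered when $V_\gamma=\{0\}$.

### 3.1 How much longer can the system be predicted?

For $b>\lambda_1$, Eq. (5) gives $\overline{\mathcal L}(\varepsilon^2I)\sim\varepsilon^2\operatorname{tr}A$. For $b\le\lambda_1$, Lemma 2 shows that this loss is not exponentially small. Uniform allocation therefore keeps the error below a positive power of $\varepsilon$ up to the time

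$$T_0=\lambda_1^{-1}\log(1/\varepsilon).$$

If $\lambda_1>\lambda_2$ and $K$ is nondegenerate on $V_0$, the corresponding time $T_*$ for optimal allocation satisfies

$$\boxed{\frac{T_*}{T_0}=\frac{n\lambda_1}{\sum_i\max\{\lambda_i,\lambda_1/2\}}\le\frac{2n}{n+1}<2.}\tag{10}$$

For a volume-preserving map, the tangent model instead predicts an optimal loss that is independent of the horizon.

The gain has a ceiling as well. Under Proposition 1(b) with $b>\lambda_1$, we have $G=e^{2(\lambda_1+\gamma-b)T+o(T)}$. Since $nb=\Psi(\gamma)\ge(n+1)(\lambda_1+\gamma)/2$,

$$\boxed{G\le\varepsilon^{-2(n-1)/(n+1)+o(1)}.}\tag{11}$$

This exponent is attained exactly when $2\lambda_2+\gamma\le\lambda_1$.

## 4. From the optimal exponent to the optimal shape

### 4.1 A nonlinear predictive metric

**Proposition 2 (Sharp allocation for definite curvature).** *Suppose that $\lambda_1>\lambda_2$, that $K$ is definite on $V_0$, and that $nb=\Psi(\gamma)$ with $\gamma>0$. There is a unique $\Sigma^\circ>0$ of determinant $\varepsilon^{2n}$ such that, for some $c>0$,*

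$$\boxed{\Sigma^\circ=c\Big[A+A_{11}\Big(K\Sigma^\circ K+\tfrac12\operatorname{tr}(K\Sigma^\circ)K\Big)\Big]^{-1}.}\tag{12}$$

*It minimizes $\mathcal M$ at this determinant, is admissible for large $T$, and satisfies*

$$\mathcal L^*\sim\overline{\mathcal L}(\Sigma^\circ)\sim\mathcal L(\Sigma^\circ)\sim\mathcal M(\Sigma^\circ).$$

*Every admissible sequence with $\overline{\mathcal L}(\Sigma)\sim\mathcal L^*$ obeys $(\Sigma^\circ)^{-1/2}\Sigma(\Sigma^\circ)^{-1/2}\to I$.*

*If $2\gamma>\mu_1+\dots+\mu_{n-1}$, the same conclusions hold when the plain loss $\mathcal L$ is minimized instead of $\overline{\mathcal L}$.*

*Proof.* The function $\mathcal M$ is convex because $K$ is semidefinite. At fixed determinant its sublevel sets are compact, since $A>0$. A minimizer therefore exists, and Eq. (12) is its Lagrange condition $\nabla\mathcal M(\Sigma^\circ)=c(\Sigma^\circ)^{-1}$.

For any solution of this condition, Euler's identity gives $nc=\operatorname{tr}(\Sigma^\circ\nabla\mathcal M(\Sigma^\circ))\ge\mathcal M(\Sigma^\circ)$. Convexity gives $\mathcal M(\Sigma)\ge\mathcal M(\Sigma^\circ)+c[\operatorname{tr}((\Sigma^\circ)^{-1}\Sigma)-n]$. At equal determinants, the arithmetic–geometric mean inequality then yields

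$$\frac{\mathcal M(\Sigma)}{\mathcal M(\Sigma^\circ)}\ge\frac1n\operatorname{tr}\big((\Sigma^\circ)^{-1}\Sigma\big)\ge1.\tag{13}$$

This proves uniqueness. If the left side tends to one, all eigenvalues of $(\Sigma^\circ)^{-1}\Sigma$ tend to one.

Now let $\xi_V$ be the projection of $\xi$ onto $V_0$, and put $\sigma_V^2=e^{\lambda_1T}\mathbb E|\xi_V|^2$. Definiteness of $K$ and the definition of $\sigma$ give

$$\alpha+\sigma_V^2\le e^{o(T)}\sqrt{\mathcal M},\qquad\sigma^2\le\alpha^2+\sigma_V^2.\tag{14}$$

Consequently Eq. (6) implies, uniformly over $\eta$-local covariances,

$$\mathcal L\sim\mathcal M\ge e^{-o(T)}\sigma^4.\tag{15}$$

Comparison with Eq. (8) shows that $\mathcal M(\Sigma^\circ)\le e^{-2\gamma T+o(T)}$. By Eq. (14), $\Sigma^\circ$ is $\gamma/4$-local and hence admissible. Since $\mathcal M(t^2\Sigma)$ increases with $t$, both losses of $\Sigma^\circ$ are asymptotic to $\mathcal M(\Sigma^\circ)$.

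A competitor that is not $\gamma/4$-local has a smaller multiple with $\sigma=e^{-\gamma T/4}$. Its guaranteed loss is at least $e^{-\gamma T-o(T)}$, which is exponentially larger than $\mathcal M(\Sigma^\circ)$. Equations (13) and (15) cover all other competitors.

For the last assertion, fix a small $\eta>0$ and let $\Sigma$ be admissible but not $\eta$-local. Write the eigenvalues of $S=N\Sigma N$ as $s_1^2\ge\dots\ge s_n^2$. Then $s_i\le e^{\mu_iT}$ because $\Sigma\preceq I$, and $s_n<1$ because $nb>\Psi(0)$.

Truncate these eigenvalues at $\rho^2=e^{-2\eta T}/n$ to obtain $S'$. The covariance $\Sigma'=N^{-1}S'N^{-1}\preceq\Sigma$ is $\eta$-local and has $\sigma\ge\rho$. Comparing Gaussian densities and using Eq. (15),

$$\mathcal L(\Sigma)\ge\Big(\frac{\det S'}{\det S}\Big)^{1/2}\mathcal L(\Sigma')\ge\exp\Big(-T\Big[\sum_{i<n}\mu_i+(n+4)\eta\Big]-o(T)\Big).$$

For small $\eta$ this is again exponentially larger than $\mathcal M(\Sigma^\circ)$. Local competitors are handled as before. ∎

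For $K=0$, Eq. (12) is the inverse-metric rule of [1]. The additional term accounts for the terminal error created when slow uncertainty bends into the unstable direction.

### 4.2 The full crossover in two dimensions

Let $n=2$, $\lambda_2<\lambda_1/2$ and $\kappa=|K(e_2,e_2)|>0$. Definiteness is then automatic. Every Gaussian error with covariance determinant $\varepsilon^4$ can be written as

$$\xi_2=\sqrt u\,z_2,\qquad \xi_1=\beta\xi_2+\varepsilon^2u^{-1/2}z_1,$$

with independent standard Gaussians $z_1,z_2$. The best tilt is $\beta=-A_{12}/A_{11}$. Put $g=A_{11}/\sqrt{\det A}$ and $u=g\varepsilon^2w$. Equation (4) becomes

$$\mathcal M=\varepsilon^2\sqrt{\det A}\,\Big(\frac1w+w+\frac\chi2w^2\Big),\qquad\chi=\tfrac32\kappa^2\varepsilon^2g^3.\tag{16}$$

The minimum occurs at the positive root of $w^2+\chi w^3=1$, where the bracket equals $(3+w^2)/(2w)$.

The tangent gain of [1] is $G_{\rm lin}=\operatorname{tr}A/(2\sqrt{\det A})\sim g/2$. For $b>\lambda_1$, Proposition 2 therefore gives

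$$\boxed{G\sim G_{\rm lin}\frac{4w}{3+w^2},\qquad w^2+\chi w^3=1,\qquad\chi\sim12\kappa^2\varepsilon^2G_{\rm lin}^3.}\tag{17}$$

The tangent gain is asymptotically correct exactly when $\chi\to0$. When $\chi\to\infty$, we have $w\sim\chi^{-1/3}$ and

$$\boxed{G\sim(2/3)^{4/3}(\kappa\varepsilon)^{-2/3}.}\tag{18}$$

### 4.3 When curvature removes the dependence on task and horizon

In any dimension, suppose that

$$\lambda_1<b<\frac{n+1}n(\lambda_1-\lambda_2).\tag{19}$$

Then $V_0=e_1^\perp$. Assume that $K$ is definite there, and take its determinant and inverse on that space.

Let $S$ be the covariance of $\xi_V$, and put $u=|\det(KS)|^{1/(n-1)}$. The conditional variance of $\xi_1$ given $\xi_V$ is $\varepsilon^{2n}/\det S$. The arithmetic–geometric mean inequality gives

$$\frac{\mathcal M}{A_{11}}\ge\varepsilon^{2n}|\det K|\,u^{1-n}+\frac{n^2-1}4u^2\ge\frac{(n+1)^2}4u_*^2,\qquad u_*^{n+1}=\frac{2\varepsilon^{2n}|\det K|}{n+1}.$$

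The block-diagonal covariance

$$\Sigma_\infty=\tfrac{n+1}2u_*^2\ \oplus\ u_*|K|^{-1}$$

attains this bound on $\mathcal M$ apart from a term of size at most $e^{2\lambda_2T+o(T)}u_*$. By Eq. (19), that term is $o(A_{11}u_*^2)$. Since $\operatorname{tr}A\sim A_{11}$,

$$\boxed{G\sim\Big(\frac2{n+1}\Big)^{2n/(n+1)}\big(|\det K|\,\varepsilon^{n-1}\big)^{-2/(n+1)}.}\tag{20}$$

By Eq. (13), every asymptotically optimal covariance is $\Sigma_\infty$ up to relative error $o(1)$. This covariance depends on neither $Q$ nor $T$. The loss of task specificity found in [1] under an imposed anisotropy cap thus occurs without one.

## 5. Examples in Hamiltonian maps and flows

### 5.1 Area-preserving maps: the four-thirds law

Take exponents $\pm\lambda$ and $\kappa>0$, and put $\tau=\lim T/T_0=\lambda/b$. Equation (7) gives $\gamma=\min\{b,4b/3-\lambda\}$.

The tangent optimum corresponds to $w=1$ in Eq. (16), with $g=e^{2\lambda T+o(T)}$. It is local when $\tau<2/3$, so Eq. (15) evaluates its true loss. The root-mean-square errors are $\varepsilon^{p+o(1)}$, with the following exponents.

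| Allocation | Exponent $p$ | Range |
|---|---|---|
| Uniform | $1-\tau$ | $0<\tau<1$ |
| Tangent optimum [1] | $\min\{1,\,2-3\tau\}$ | $0<\tau<2/3$ |
| Nonlinear optimum, Eq. (12) | $\min\{1,\,4/3-\tau\}$ | $0<\tau<4/3$ |

The tangent allocation ceases to be optimal at $T_0/3$ and becomes worse than uniform allocation at $T_0/2$. The nonlinear optimum keeps the gain of Eq. (18) between $T_0/3$ and $T_0$, and remains accurate until $4T_0/3$. For $\tau<8/9$, the last assertion of Proposition 2 shows that it is also optimal for the plain mean-square loss.

### 5.2 Standard map: curvature is nonzero almost everywhere

For an integer $q$, consider the area-preserving torus map $(\theta_{j-1},\theta_j)\mapsto(\theta_j,\theta_{j+1})$ defined by

$$\theta_{j+1}=q\theta_j-\theta_{j-1}+K_s\sin\theta_j.\tag{21}$$

For $q=2$ this is the standard map, with momentum $p_j=\theta_j-\theta_{j-1}$. A linear change of variables does not affect whether a curvature vanishes.

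**Proposition 3 (Curved stable manifolds).** *For every integer $q$ and every $K_s\ne0$, we have $\kappa>0$ at Lebesgue-almost every point with a positive Lyapunov exponent.*

*Proof.* We first show that, for $m\ge2$, the lift $f^m$ maps no line into a line.

Suppose that it does, and parametrize the first line affinely by $t$. The functions $\theta_{-1}(t),\dots,\theta_m(t)$ are entire and real on the real axis. Since $f^m$ is an automorphism of $\mathbb C^2$, it maps one complex line injectively into another. An injective entire function is affine, so $\theta_m$ is affine, as is $\theta_{-1}$.

Put $R=\sum_{j=-1}^m|\theta_j|^2$, and let $\langle\cdot\rangle$ denote the mean over $|t|=r$. Equation (21) and the inequality $|\sin z|\ge|\operatorname{Im}z|^3/6$ give

$$(\operatorname{Im}\theta_j)^2\le CR^{1/3}\qquad(0\le j<m).$$

Parseval's identity gives $\langle|\theta_j|^2\rangle=\theta_j(0)^2+2\langle(\operatorname{Im}\theta_j)^2\rangle$. By Jensen's inequality,

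$$\langle R\rangle\le C\big(1+r^2+\langle R\rangle^{1/3}\big).$$

Thus $\langle R\rangle=O(r^2)$, and every $\theta_j$ is affine. For $0\le j<m$, Eq. (21) now makes $\sin\theta_j$ affine. It is bounded on the real axis, so $\theta_j$ is constant. In particular $(\theta_0,\theta_1)$ is constant, contradicting the injectivity of $f$.

Now suppose that the set $Z$ of regular points with positive exponent and $\kappa=0$ has positive area. By recurrence, so does $Z\cap f^{-m}Z$ for some $m\ge2$.

We use two results of Pesin theory [7]. First, almost every point with positive exponent has a $C^\infty$ local stable curve, on which forward iterates contract distances exponentially up to a constant factor. Second, by absolute continuity, any positive-area set of such points meets one of these curves, say $\Gamma$, in positive length.

By Appendix C, the curvatures of $\Gamma$ and $f^m\Gamma$ vanish at corresponding points of a set with an accumulation point $z\in\Gamma$. They therefore vanish to infinite order at $z$ and $f^mz$. Both curves have infinite-order contact with their tangent lines at those points. Since $f^m$ is analytic, it maps the first tangent line into the second, which is impossible. ∎

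Equations (17)–(18) and the table therefore hold along almost every chaotic orbit of Eq. (21).

If $0<|K_s|<|q|-2$, the tangent recursion expands the cone $|\delta\theta_j|\ge|\delta\theta_{j-1}|$ by a factor of at least $|q|-|K_s|-1>1$. The conclusions then hold on a set of full area. For the standard map, positive area of the chaotic set at all large $K_s$ is announced in [8]. Proposition 3 does not use that result.

### 5.3 Flows with two degrees of freedom

A typical chaotic orbit of an autonomous Hamiltonian system such as the double pendulum has exponents $(\lambda,0,0,-\lambda)$. After a smooth cutoff at high energy, Proposition 1(a) applies with $\Psi(0)=5\lambda/2$. The predictability time can therefore be extended by a factor $8/5$. This factor is optimal wherever the $3\times3$ form $K$ is nondegenerate. We have not verified that condition for the double pendulum in its canonical coordinates.

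## 6. Interpretation and scope

The limit comes from using ellipsoids in fixed physical coordinates. Curved uncertainty sets can avoid it: for a volume-preserving map, the preimage of a small terminal ball has the same volume at every horizon. For ellipsoids, the threshold rate is $\sum_i\max\{\lambda_i,\lambda_1/2\}$. It exceeds the sum $\sum_i\max\{\lambda_i,0\}$ in Pesin's entropy formula [7] whenever some exponent is below $\lambda_1/2$.

Related work treats neighbouring questions. The precision laws of [9] concern sensing cells with prescribed axes or shapes, whereas here the orientation and all widths are optimized. One third of the Ehrenfest time is a known threshold for the Gaussian approximation of a propagated coherent state [10]. That result concerns the accuracy of an approximation for a given state. Curvatures of invariant manifolds of the standard map were studied numerically in [11].

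The results are asymptotic along each regular orbit, and no rate uniform across orbits is claimed. The lower bounds require a simple leading exponent, and the sharp constants require definite curvature. Outside the range stated at the end of Proposition 2, optimality is proved for the guaranteed loss. All upper bounds also hold for the plain mean-square loss.

## 7. Conclusion

At finite amplitude, the inverse predictive metric needs a correction because slow errors feed quadratically into the most unstable direction. The Lyapunov spectrum determines an attainable error exponent, and a single curvature form decides whether that exponent is optimal. Definite curvature also determines the optimal covariance and the exact ceiling on the gain. Along almost every chaotic orbit of the standard map, reshaping the uncertainty ellipse extends the guaranteed predictability time by one third and no more. Sharp constants for indefinite curvature remain open.

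## Appendix A. An expansion uniform in the horizon

We prove Lemma 1. The variables $Y_j=W_j^{-1}F_j(y)$ satisfy

$$Y_0=y,\qquad Y_{j+1}=e^\Lambda Y_j+g_j(Y_j),\tag{A1}$$

where

$$g_j(u)=W_{j+1}^{-1}\big[f(x_j+W_ju)-x_{j+1}-Df(x_j)W_ju\big].$$

Here $g_j(0)=0$ and $Dg_j(0)=0$. The second and third derivatives of $g_j$ are globally bounded by $e^{o(j)}$. Let $d=e^{o(T)}\ge1$ bound them for all $j<T$.

**Derivative bounds.** Put $\omega_j=e^{-\lambda_1(T-j)/2}$, and give sequences the norm $\max_{0\le j\le T}|Y_j|/\omega_j$. Equation (A1) is equivalent to $Y=\mathcal Ey+\mathcal G(Y)$, where

$$(\mathcal Ey)_j=e^{j\Lambda}y,\qquad\mathcal G(Y)_j=\sum_{l<j}e^{(j-1-l)\Lambda}g_l(Y_l).$$

Since $\lambda_ij\le\mu_iT-\lambda_1(T-j)/2$, we have $\|\mathcal Ey\|\le|y|_T$. Since $e^{\lambda_1(j-l)}\omega_l^2=\omega_j^2\le\omega_j$, the second and third derivatives of $\mathcal G$ are bounded by $Td$.

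For $|y|_T\le(4Td)^{-1}$, the map $Y\mapsto\mathcal Ey+\mathcal G(Y)$ is a contraction of the ball of radius $(2Td)^{-1}$, on which $\|D\mathcal G\|\le1/2$. The solution of Eq. (A1) therefore lies in that ball.

Differentiate the fixed-point equation three times and use $\|(I-D\mathcal G)^{-1}\|\le2$. The first three derivatives of $Y$, with $y$ measured in $|\cdot|_T$, are $O(1)$, $O(Td)$ and $O(T^2d^2)$. As $F_T=W_TY_T$, in this region

$$|D^kF_T(y)[v_1,\dots,v_k]|\le e^{o(T)}\prod_i|v_i|_T,\qquad k=1,2,3.\tag{A2}$$

In particular,

$$|F_T(y)-\Phi_Ty|\le e^{o(T)}|y|_T^2.\tag{A3}$$

**The leading quadratic term.** Assume $\lambda_1>\lambda_2$. For $v,w\in V_0$,

$$e^{-\lambda_1T}D^2Y_T(0)[v,w]=\sum_{l<T}e^{(T-1-l)(\Lambda-\lambda_1I)}\Big(e^{-(l+1)\lambda_1}D^2g_l(0)[e^{l\Lambda}v,e^{l\Lambda}w]\Big).$$

The factor in large parentheses decays exponentially in $l$. The first component of the sum is the partial sum of Eq. (3). The other components are exponentially small in $T$, because $\lambda_2<\lambda_1$. The sum thus equals $K(v,w)e_1+O(e^{-cT}|v||w|)$ for some $c>0$.

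On $V_0$ we have $|v|_T=e^{\lambda_1T/2}|v|$. The component $y_\perp$ of $y$ in $V_0^\perp$ satisfies $|y_\perp|_T\le|e^{T\Lambda}y|$. Taylor's formula and Eq. (A2) give

$$\big|F_T(y)-\Phi_T\big(y+\tfrac12K(y,y)e_1\big)\big|\le e^{o(T)}\big(|y|_T|e^{T\Lambda}y|+e^{-cT}|y|_T^2+|y|_T^3\big).\tag{A4}$$

**Gaussian averaging.** Put $r=e^{-\eta T/2}$. On the event $|\xi|_T\le r$, these expansions apply and the loss is exactly quadratic for large $T$.

Off this event, the global Lipschitz bound on $f$ shows that $\sqrt{\ell(F_T(\xi))}$ is at most $e^{CT}|\xi|_T^3$ for a fixed $C$. The same bound holds for both approximating polynomials. For any $p>0$, Gaussian moment bounds give

$$\Big(\mathbb E\big[e^{2CT}|\xi|_T^6\,\mathbf 1_{|\xi|_T>r}\big]\Big)^{1/2}\le C_pe^{CT}\sigma^3(\sigma/r)^p.$$

Since $\sigma/r\le e^{-\eta T/2}$, this is at most $\sigma^3$ for a sufficiently large fixed $p$ and all large $T$.

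The triangle inequality in $L^2$ now turns Eq. (A3) into Eq. (5). It turns Eq. (A4) into

$$|\sqrt{\mathcal L}-\sqrt{\mathcal M}|\le e^{o(T)}(\sigma\alpha+e^{-cT}\sigma^2+\sigma^3).$$

This proves Eq. (6) with $c_\eta=\frac12\min\{c,\eta\}$. ∎

## Appendix B. Higher-order terms cannot conceal curvature

We prove Lemma 2. Let $\|\cdot\|_k$ be the maximum of the supremum norms of derivatives of orders $0,\dots,k$ on the unit ball $B$. We use the Gagliardo–Nirenberg inequalities [12], for $0\le i\le k$ and $k>2$:

$$\|h\|_i\le C_k\|h\|_0^{1-i/k}\|h\|_k^{i/k},\qquad\|h\|_2\le C_k\|h\|_{L^2(B)}^{1-\vartheta}\|h\|_k^{\vartheta},\quad\vartheta=\frac{2+n/2}{k+n/2}.$$

Fix $0<\eta<\gamma/4$. Put $h_j(z)=F_j(t\Sigma^{1/2}z)$, where $t$ is the largest number in $(0,e^{-2\eta T}]$ for which

$$\max_{j\le T}\|h_j\|_0\le e^{-\eta T}.\tag{B1}$$

**Step 1: high derivatives grow at a rate independent of their order.** We have $h_{j+1}=f(x_j+h_j)-x_{j+1}$. Its derivative of order $i\le k$ is $Df\,D^ih_j$ plus terms containing $p\ge2$ derivatives of $h_j$ whose orders sum to $i$. By the first interpolation inequality, each such term is at most

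$$C_k\|h_j\|_0^{p-i/k}\|h_j\|_k^{i/k}\le C_k\|h_j\|_0^{p-1}\|h_j\|_k.$$

Hence $\|h_{j+1}\|_k\le(\sup\|Df\|+C_ke^{-\eta T})\|h_j\|_k$. Also $\|h_0\|_k\le1$. For each fixed $k$ and all large $T$,

$$\|h_T\|_k\le(1+\sup\|Df\|)^T.$$

**Step 2: the loss controls two derivatives.** By Eq. (B1), the loss is quadratic on $h_T(B)$. The standard Gaussian density is bounded below on $B$, so

$$\|h_T\|_{L^2(B)}^2\le C\mathcal L(t^2\Sigma)\le Ce^{-2\gamma T}.$$

Choose $k$ large, so that $\vartheta$ is small. The second interpolation inequality and Step 1 give, for large $T$,

$$\|h_T\|_2\le e^{-(\gamma-\eta)T}.\tag{B2}$$

**Step 3: the constraint (B1) is inactive.** In Eq. (A1), solve the coordinates with $\lambda_i\le0$ forward from time zero, and the others backward from time $T$. This gives

$$|Y_j|\le|Y_0|+|Y_T|+2Td\max_{l\le T}|Y_l|^2.$$

Apply this to $Y_j=W_j^{-1}h_j(z)$. Using $\Sigma\preceq I$ and Eqs. (B1)–(B2), we obtain

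$$\max_{j\le T}\|h_j\|_0\le e^{o(T)}\big(e^{-2\eta T}+e^{-(\gamma-\eta)T}\big)<e^{-\eta T}.$$

By continuity and maximality, $t=e^{-2\eta T}$.

Evaluating Eq. (B2) at $z=0$ and dividing by $t$ or $t^2$ bounds both derivatives in Lemma 2 by $e^{-(\gamma-5\eta)T}$. Since $\eta$ is arbitrarily small, the lemma follows. ∎

## Appendix C. Geometric meaning and typicality of the curvature form

**Stable manifolds.** Suppose that $\lambda_2<0$. Write a local stable manifold through $x$ as

$$y_1=\tfrac12k(v,v)+O(|v|^3),\qquad v\in e_1^\perp.$$

On it, $|F_T(y)|\le C|y|$ for all $T$. Fix the direction of $v$ and take $|v|=e^{-3\lambda_1T/4}$. Then $|y|_T=O(e^{-\lambda_1T/4})$ and $|e^{T\Lambda}y|=O(e^{-\lambda_1T/2})$.

Both $F_T(y)$ and the right side of Eq. (A4) are exponentially smaller than $e^{-\lambda_1T/2}$. Apply $e_1^{\mathsf T}\Phi_T^{-1}$, whose norm is $e^{-\lambda_1T+o(T)}$. The result is $y_1+\frac12K(v,v)=o(|v|^2)$, so $k=-K$.

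**Typical coordinates.** Let $f$ be a torus diffeomorphism with an invariant probability measure $\nu$, and suppose that $\lambda_1>\max\{\lambda_2,0\}$ almost everywhere. Let $h=\mathrm{id}+p$, where the components of $p$ are trigonometric polynomials of degree at most two. We claim that, for Lebesgue-almost every small $p$ and $\nu$-almost every $x$, the curvature form $\widetilde K$ of $\tilde f=hfh^{-1}$ at $h(x)$ is nondegenerate on every slow subspace.

Put $J=Dh(x)$. Growth rates identify the new slow subspaces as $JV_\gamma$ and the new leading covector as a multiple of $e_1^{\mathsf T}J^{-1}$. Differentiate $\tilde f^T\circ h=h\circ f^T$ twice at $x$, and apply $e_1^{\mathsf T}\Phi_T^{-1}Dh(x_T)^{-1}$. For $v,w\in V_0$, the term containing $D^2h(x_T)[\Phi_Tv,\Phi_Tw]$ tends to zero. Up to a nonzero normalizing factor,

$$\widetilde K(Jv,Jw)=K(v,w)-e_1^{\mathsf T}J^{-1}D^2h(x)[v,w].$$

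The polynomials $p$ realize every second-order jet at $x$. With $J$ fixed, the last term can therefore be any symmetric form. Thus the determinant of the right side on each of the finitely many spaces $V_\gamma$ is a rational function of $p$ that is not identically zero. Its zero set has Lebesgue measure zero, and Fubini's theorem proves the claim.
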